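\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\Cone}{{\mathrm{Cone}}}
\newcommand{\Cyl}{{\mathrm{Cyl}}}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\omin}{\otimes_{\min}}

\title[The UCT is not a local property]{The Universal Coefficient Theorem
 is not a local property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 19K35; Secondary 46L06, 46L55, 46L80.}

\begin{document}

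\begin{abstract}
We construct a separable exact C*-algebra which is the closure of an
increasing union of KK-contractible subalgebras, and which is not
KK-equivalent to any nuclear C*-algebra. Consequently:
\begin{itemize}
\item
The Universal Coefficient Theorem (UCT) does not pass to direct limits
with injective maps, even for unital purely infinite simple exact C*-algebras.
\item
Dadarlat's local approximation theorem for the UCT does not extend from
nuclear to exact C*-algebras.
\item
The Milnor sequence in KK-theory fails for increasing unions.
\end{itemize}
On the other hand, the UCT does pass to completely positive approximate
retracts, with no nuclearity hypothesis. It is therefore a local property
among C*-algebras with the lifting property, and it is inherited by
crossed products by Rokhlin actions of compact groups.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{Sec:Intro}

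This paper answers the following question. Let $B$ be a separable
C*-algebra, and suppose that every finite subset of $B$ can be approximated
arbitrarily well from a subalgebra which satisfies the Universal
Coefficient Theorem (UCT) of~\cite{RS}. Must $B$ satisfy the UCT?
We show that it need not. There is a counterexample with all of the
following properties:
\begin{itemize}
\item
The approximating subalgebras form an increasing sequence.
\item
Each of them is KK-equivalent to $\C$.
\item
These subalgebras and $B$ are unital, simple, purely infinite, and exact.
\item
No separable nuclear C*-algebra is KK-equivalent to $B$.
\end{itemize}
(See Theorem~\ref{T:Main} and Corollary~\ref{C:Simple}.)
We also show that the answer becomes positive when the approximation is
implemented by completely positive maps (Theorem~\ref{T:Pos}).

For nuclear $B$ the answer is positive. This is due to Rosenberg and
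Schochet~\cite{RS} for direct limits of nuclear C*-algebras, and to Dadarlat
(Theorem~1.1 of~\cite{D2}) in general. Without nuclearity, it follows from
Section~2.4 of~\cite{MN} that the UCT passes to the limit of a direct system
which admits suitable completely positive maps from the limit back to the
terms. As far as we know, the case of an arbitrary increasing union has been
open. Our examples are not nuclear, and have no bearing on whether all
separable nuclear C*-algebras satisfy the UCT.

The difficulty lies in finding an invariant. Skandalis~\cite{Sk1} showed that
the UCT can fail by comparing the K-theory of $B \omax D$ with that of
$B \omin D$. Both groups are continuous for increasing unions in the
variable~$B$, so they cannot detect the examples we want. We use instead a
sequence of algebras $D_m$, and take the supremum of the norms of the
algebras $B \omax D_m$. This still gives a KK-invariant. When $B$ is enlarged,
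each of these norms may decrease, and the convergence along an increasing
union need not be uniform in~$m$.

Several ingredients come from earlier work. The use of a Kazhdan projection
in the kernel of the map from the maximal to the minimal tensor product,
detected by the Akemann--Ostrand property, is from~\cite{Sk1}. Kazhdan
projections are used to violate half exactness in \cite{Sk2} and~\cite{HLS}.
Suprema of maximal tensor norms occur in Pisier's characterization of the
lifting property~\cite{Ps}. Cocycles on property~(T) groups which converge to
the trivial cocycle are used to obstruct lifting in~\cite{ISW}.

One consequence of the positive result is that the UCT passes to fixed point
algebras and crossed products of Rokhlin actions, and of finite group actions
of finite Rokhlin dimension with commuting towers (Corollary~\ref{C:Rokh}).
For nuclear C*-algebras, see \cite{BS} and~\cite{GHS}. For general
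C*-algebras, the E-theory version is proved in~\cite{Sz} under the stronger
hypothesis of the continuous Rokhlin property.

Section~\ref{Sec:Inv} defines the invariant. In Section~\ref{Sec:Kazh} we
construct an increasing sequence of C*-algebras along which it is
discontinuous, and in Section~\ref{Sec:Main} we derive the counterexamples.
The positive results are in Section~\ref{Sec:Pos}, which is independent of
the other sections.

We use $\N = \{ 1, 2, \ldots \}$ and $\N^+ = \N \cup \{ \infty \}$. We write
$K$ for the compact operators and $c_0 (B)$ for $C_0 (\N, B)$, and we
abbreviate ``completely positive and contractive'' to cpc. An extension is
{\emph{semisplit}} if it has a cpc section. A separable C*-algebra satisfies
the UCT if and only if it is KK-equivalent to a separable commutative
C*-algebra (Theorem~23.10.5 of~\cite{Bl}). It is {\emph{KK-contractible}} if
it is KK-equivalent to~$0$.

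\section{A KK-invariant defined by a sequence of tensor
 products}\label{Sec:Inv}

Throughout this section we fix a separable unital C*-algebra $D$ and unital
surjective homomorphisms $\delta_m \colon D \to D_m$ for $m \geq 2$. They
will be specified in Section~\ref{Sec:Kazh}.

\begin{dfn}\label{D:J}
Let $B$ be a separable C*-algebra. Let
\[
\Phi (B) \subset \prod_{m \geq 2} B \omax D_m
\]
be the closed linear span of the sequences $(b \otimes \delta_m (d))_m$ with
$b \in B$ and $d \in D$. Let $J (B)$ be the ideal of $\Phi (B)$ consisting of
those $(x_m)_m$ such that, for every $m$, the image of $x_m$ in
$B \omin D_m$ is zero. For $i = 0, 1$, set $F_i (B) = K_i (J (B))$.
\end{dfn}

A cpc map $f \colon B \to C$ induces compatible cpc maps $f \otimes \id$ on
the maximal and minimal tensor products with each $D_m$ (Theorem~3.5.3
of~\cite{BO}). Applying these in each coordinate gives cpc maps $\Phi (f)$
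and $J (f)$. They depend functorially on $f$, and they are homomorphisms if
$f$ is.

\begin{lem}\label{L:Basic}
All C*-algebras in the following statements are separable.
\begin{enumerate}
\item\label{L:Basic:1}
If cpc maps $f_n \colon B \to C$ converge pointwise in norm to $f$, then
$J (f_n) \to J (f)$ pointwise in norm.
\item\label{L:Basic:2}
Let $B_1 \subset B_2 \subset \cdots \subset B$, and suppose that there are
cpc projections of $B$ onto $B_n$ which converge pointwise to $\id_B$. Then
$J (B) = \varinjlim J (B_n)$.
\item\label{L:Basic:3}
If $0 \to I \to E \to Q \to 0$ is a semisplit extension, then
$0 \to J (I) \to J (E) \to J (Q) \to 0$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{L:Basic:1}), we have
\[
\sup_m \big\| (f_n (b) - f (b)) \otimes \delta_m (d) \big\|
 \leq \| f_n (b) - f (b) \| \cdot \| d \|.
\]
Since the maps $\Phi (f_n)$ are contractive, they converge to $\Phi (f)$ on
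all of $\Phi (B)$.

In~(\ref{L:Basic:2}), the map $J (B_n) \to J (B)$ has a left inverse, so is
injective. The union of the ranges is dense by~(\ref{L:Basic:1}).

For~(\ref{L:Basic:3}), let $q \colon E \to Q$ be the quotient map and let $s$
be a cpc section. Since $I$ is an ideal, $I \omax D_m \to E \omax D_m$ is
injective. So we may regard $\Phi (I)$ as a subalgebra of $\Phi (E)$. The
bounded linear map $\id - \Phi (s) \circ \Phi (q)$ sends
$(b \otimes \delta_m (d))_m$ to $((b - s (q (b))) \otimes \delta_m (d))_m$,
so its range is contained in $\Phi (I)$. It follows that
$\ker (\Phi (q)) = \Phi (I)$. The maps $I \omin D_m \to E \omin D_m$ are also
injective, whence $\Phi (I) \cap J (E) = J (I)$. Finally, $J (s)$ is a right
inverse for $J (q)$.
\end{proof}

\begin{prp}\label{P:KKInv}
The functors $F_0$ and $F_1$ are homotopy invariant, stable, and split exact.
They take isomorphic values on KK-equivalent separable C*-algebras, and they
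vanish on every separable C*-algebra which is KK-equivalent to a separable
nuclear C*-algebra.
\end{prp}

\begin{proof}
Homotopy invariance follows from Lemma~\ref{L:Basic}(\ref{L:Basic:1}), and
split exactness from Lemma~\ref{L:Basic}(\ref{L:Basic:3}). Clearly
$J (M_n (B)) = M_n (J (B))$. So Lemma~\ref{L:Basic}(\ref{L:Basic:2}) gives
$J (B \otimes K) \cong J (B) \otimes K$, compatibly with the corner
embeddings. This proves stability. By Higson's theorem~\cite{Hi}, a functor
from separable C*-algebras to abelian groups with these three properties
factors through the category KK. If $B$ is nuclear then $J (B) = 0$, which
gives the last statement.
\end{proof}

For a homomorphism $f \colon B \to C$, we set
\[
\Cyl (f) = \{ (b, h) \in B \oplus C ([0, 1], C) \colon h (0) = f (b) \},
\]
and we let $\Cone (f)$ be the ideal defined by $h (1) = 0$.

\begin{lem}\label{L:Puppe}
For every homomorphism $f \colon B \to C$ of separable C*-algebras, there is
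an exact sequence
\[
F_0 (\Cone (f)) \longrightarrow F_0 (B)
 \stackrel{f_*}{\longrightarrow} F_0 (C) \longrightarrow F_1 (\Cone (f)),
\]
in which the first map is induced by $(b, h) \mapsto b$.
\end{lem}

\begin{proof}
Evaluation at $1$ gives an extension
$0 \to \Cone (f) \to \Cyl (f) \to C \to 0$, with the cpc section
$c \mapsto (0, \, t \mapsto t c)$. Apply
Lemma~\ref{L:Basic}(\ref{L:Basic:3}) and the six term sequence in K-theory.
The projection $\Cyl (f) \to B$ is a homotopy equivalence, and its
composition with $f$ is homotopic to evaluation at~$1$.
\end{proof}

\section{A Kazhdan projection which vanishes in the limit}\label{Sec:Kazh}

We now choose the algebras $D_m$, and construct C*-algebras
$A_1 \subset A_2 \subset \cdots$ and an element of $F_0 (A_1)$ which is
nonzero in every $F_0 (A_n)$ but is zero for the closure of the union.

\begin{lem}\label{L:Group}
There are a finitely generated group $G$ with property~(T) and a central
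element $z \in G$ of infinite order such that
$\Gamma = G / \langle z \rangle$ is an infinite hyperbolic group.
\end{lem}

\begin{proof}
Take $\Gamma$ to be a random group in Gromov's density model, at a density
strictly between $\frac{1}{3}$ and $\frac{1}{2}$. With probability tending
to~$1$, it is infinite and hyperbolic, its presentation complex is aspherical
(see Section~I.2 of~\cite{Ol}), and it has property~(T)
(\cite{Zu},~\cite{KK}). The presentation has more relators than generators,
so the second Betti number of $\Gamma$ is positive. Choose
$c \in H^2 (\Gamma; \Z)$ of infinite order, and let
$1 \to \langle z \rangle \to G \to \Gamma \to 1$ be the corresponding central
extension by~$\Z$.

Let $\chi \colon G \to \Z$ be a homomorphism. Then $\chi (z) c = 0$, so
$\chi (z) = 0$. Thus $\chi$ factors through $\Gamma$, and is zero by
property~(T). Therefore $G$ has finite abelianization. A central extension of
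a property~(T) group has property~(T) if its abelianization is finite
(Theorem~1.7.11 of~\cite{BHV}).
\end{proof}

\begin{ntn}\label{N:Dm}
Fix $G$, $z$, and $\Gamma$ as in Lemma~\ref{L:Group}. For $m \geq 2$, set
\[
G_m = G / \langle z^m \rangle
\qquad {\mbox{and}} \qquad
\zeta_m = \exp (2 \pi i / m).
\]
The group $G_m$ maps onto $\Gamma$ with finite kernel, so it is hyperbolic.
For $g \in G$, let $u_g \in C^*_{\mathrm{r}} (G)$ and
$u_{g, m} \in C^*_{\mathrm{r}} (G_m)$ be the canonical unitaries. The unitary
$u_{z, m}$ is central, and its spectrum consists of all $m$th roots of unity.
Let $r_m$ and $p_m$ be its spectral projections for $\zeta_m$ and
$\zeta_m^{-1}$ respectively. In Definition~\ref{D:J}, we take
\[
D = C^* (G), \qquad
D_m = p_m C^*_{\mathrm{r}} (G_m),
\qquad {\mbox{and}} \qquad
\delta_m (g) = p_m u_{g, m}.
\]
\end{ntn}

\begin{ntn}\label{N:An}
Let $G$ act on the Gromov boundary $\partial \Gamma$ through $\Gamma$, and
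set $N = C (\partial \Gamma) \rtimes_{\mathrm{r}} G$. The action of $\Gamma$
is amenable and $\langle z \rangle$ is amenable, so the action of $G$ is
amenable, and $N$ is nuclear. (See Theorem~5.3.15, Proposition~5.1.11, and
Theorem~4.3.4 of~\cite{BO}.) The algebra $N$ is separable and contains
$C^*_{\mathrm{r}} (G)$, and $u_z$ is central in~$N$.

For $n \in \N$, set $U_n = \{ \exp (2 \pi i t) \colon 1 / n < t < 1 \}$. Let
$L_n$ be the ideal of $N$ generated by all $f (u_z)$ with
$f \in C_0 (U_n) \subset C (\T)$. Define
\[
A_n = C^*_{\mathrm{r}} (G) + L_n, \qquad
L = {\overline{{\textstyle{\bigcup_n}} L_n}},
\qquad {\mbox{and}} \qquad
A = {\overline{{\textstyle{\bigcup_n}} A_n}} = C^*_{\mathrm{r}} (G) + L.
\]
Since $U_1 = \varnothing$, we have $A_1 = C^*_{\mathrm{r}} (G)$. Since
$\bigcup_n U_n = \T \setminus \{ 1 \}$, we have $f (u_z) \in L$ whenever
$f \in C (\T)$ and $f (1) = 0$.

By property~(T), there is a projection in $C^* (G)$, the Kazhdan projection,
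whose image in any unitary representation is the projection onto the
invariant vectors. Let $k = (k_m)_m \in \Phi (A_1)$ be its image under the
homomorphism determined by $g \mapsto (u_g \otimes \delta_m (g))_m$.
\end{ntn}

\begin{prp}\label{P:k}
The projection $k$ has the following properties.
\begin{enumerate}
\item\label{P:k:1}
$k \in J (A_1)$.
\item\label{P:k:2}
For every $n \in \N$, the image of $[k]$ in $F_0 (A_n)$ is nonzero.
\item\label{P:k:3}
The image of $k$ in $J (A)$ is zero.
\end{enumerate}
\end{prp}

\begin{proof}
For~(\ref{P:k:1}), represent $A_1 \omin D_m$ faithfully, using the regular
representation of $G$ on the first factor. By Fell's absorption principle,
$g \mapsto u_g \otimes \delta_m (g)$ is then a multiple of the regular
representation. It has no nonzero invariant vectors because $G$ is infinite.
So $k_m$ is zero in $A_1 \omin D_m$.

We prove~(\ref{P:k:2}). Fix $m \geq \max (n, 2)$, so that
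$\zeta_m \notin U_n$. Since the kernel of $G \to G_m$ is amenable, there is a
homomorphism $\pi \colon C^*_{\mathrm{r}} (G) \to C^*_{\mathrm{r}} (G_m)$
such that $\pi (u_g) = r_m u_{g, m}$ for $g \in G$. If $f \in C_0 (U_n)$, then
$\pi (f (u_z)) = f (\zeta_m) r_m = 0$. Let $(f_j)$ be an approximate identity
for $C_0 (U_n)$. Every $a \in C^*_{\mathrm{r}} (G) \cap L_n$ satisfies
$a = \lim_j f_j (u_z) a$, and hence $\pi (a) = 0$. Therefore $\pi$ extends to
a homomorphism on $A_n$, again called $\pi$, which vanishes on~$L_n$.

Let $\lambda$ and $\rho$ be the left and right regular representations of
$C^*_{\mathrm{r}} (G_m)$. They commute, so there is a representation $\sigma$
of $A_n \omax D_m$ on $l^2 (G_m)$ such that
\[
\sigma (a \otimes d) = \lambda (\pi (a)) \rho (d).
\]
Hyperbolic groups have the Akemann--Ostrand property: the product of
$\lambda$ and $\rho$, taken modulo the compact operators, is continuous for
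the minimal tensor norm (Corollary~5.3.20 of~\cite{BO}). So $\sigma$ sends
the kernel of $A_n \omax D_m \to A_n \omin D_m$ into $K (l^2 (G_m))$.
Consequently $(x_j)_j \mapsto \sigma (x_m)$ is a homomorphism
$J (A_n) \to K (l^2 (G_m))$.

Since $z$ is central, we have $\rho (u_{z, m}) = \lambda (u_{z, m})^*$, and
so $\rho (p_m) = \lambda (r_m)$. Thus
\[
\sigma (u_g \otimes \delta_m (g))
 = \lambda (r_m) \lambda (u_{g, m}) \rho (u_{g, m}).
\]
Let $\xi$ be the basis vector corresponding to the identity of $G_m$. The
vector $\lambda (r_m) \xi$ is nonzero and is fixed by all of these operators.
So the image of $k$ in $K (l^2 (G_m))$ is a nonzero projection. Its class in
$K_0 (K (l^2 (G_m))) = \Z$ is its rank, which proves~(\ref{P:k:2}).

For~(\ref{P:k:3}), fix $m \geq 2$, and let $l$ be the image of $k_m$ in
$A \omax D_m$. We have $(u_z \otimes \delta_m (z)) l = l$, and
$\delta_m (z)$ is $\zeta_m^{-1}$ times the identity of $D_m$. So
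$(u_z \otimes 1) l = \zeta_m l$. Choose $f \in C (\T)$ with $f (1) = 0$ and
$f (\zeta_m) = 1$. Then $l = (f (u_z) \otimes 1) l$ lies in the ideal
$L \omax D_m$. The algebra $L$ is nuclear, being an ideal in~$N$. Hence
$A \omax D_m \to A \omin D_m$ is injective on $L \omax D_m$. This map sends
$l$ to zero by~(\ref{P:k:1}), so $l = 0$.
\end{proof}

\section{Increasing unions and the Universal Coefficient
 Theorem}\label{Sec:Main}

In this section, two mapping cones are used to turn the discontinuity in
Proposition~\ref{P:k} into an example in which every term of the sequence is
KK-contractible.

\begin{lem}\label{L:Cone}
Let $f \colon B \to C$ be a homomorphism. Let $(B_n)$ and $(C_n)$ be
increasing sequences of subalgebras, with dense unions in $B$ and $C$, such
that $f$ restricts to maps $f_n \colon B_n \to C_n$. Then the subalgebras
$\Cone (f_n)$ increase and have dense union in $\Cone (f)$.
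\end{lem}

\begin{proof}
Every element of $\Cone (f)$ has the form
$(b, \, t \mapsto (1 - t) f (b) + h (t))$ with $b \in B$ and
$h \in C_0 ((0, 1), C)$. Approximate $b$ from $B_n$ and $h$ from
$C_0 ((0, 1), C_n)$.
\end{proof}

\begin{thm}\label{T:Main}
There are a separable exact C*-algebra $W$ and subalgebras
$W_1 \subset W_2 \subset \cdots$, with dense union in $W$, such that:
\begin{enumerate}
\item\label{T:Main:1}
Every $W_n$ is KK-contractible, and in particular satisfies the UCT.
\item\label{T:Main:2}
$F_1 (W) \neq 0$. In particular, $W$ is not KK-equivalent to any separable
nuclear C*-algebra, and does not satisfy the UCT.
\end{enumerate}
\end{thm}

\begin{proof}
With $A_j$ and $A$ as in Notation~\ref{N:An}, set
\[
E = \{ a \in C (\N^+, A) \colon
   {\mbox{$a (j) \in A_j$ for all $j \in \N$}} \}.
\]
Let $q \colon E \to A$ be evaluation at $\infty$. Its kernel is
$I = \bigoplus_{j \in \N} A_j$. Define $e \colon I \to \Cone (q)$ by
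$e (a) = (a, 0)$, and set $W = \Cone (e)$. This algebra is separable. It
embeds in a finite direct sum of algebras $C (X, N)$ with $X$ compact, so it
is exact.

Set $E_n = E \cap C (\N^+, A_n)$ and $I_n = I \cap E_n$. Let
$q_n \colon E_n \to A_n$ and $e_n \colon I_n \to \Cone (q_n)$ be the
restrictions of $q$ and $e$, and set $W_n = \Cone (e_n)$. The eventually
constant sequences in $E$ are dense, and each of them lies in some $E_n$.
Similarly, $\bigcup_n I_n$ is dense in~$I$. Two applications of
Lemma~\ref{L:Cone} show that the algebras $W_n$ increase and have dense union
in~$W$.

The extension $0 \to I_n \to E_n \to A_n \to 0$ splits: send $a \in A_n$ to
the sequence which is $0$ for $j < n$ and $a$ for $j \geq n$. Therefore $e_n$
is a KK-equivalence (Theorem~19.5.5 of~\cite{Bl}). The Puppe sequence
(Theorem~19.4.3 of~\cite{Bl}) now shows that $W_n$ is KK-contractible. This
is~(\ref{T:Main:1}).

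For~(\ref{T:Main:2}), let $c \colon A_1 \to E$ be the embedding as constant
sequences, and set $x = c_* ([k]) \in F_0 (E)$. For $j \in \N$, let
$\ev_j \colon E \to A_j$ be evaluation at~$j$. Proposition~\ref{P:k} gives
\begin{equation}\label{Eq:x}
q_* (x) = 0
\qquad {\mbox{and}} \qquad
(\ev_j)_* (x) \neq 0 \quad {\mbox{for all $j \in \N$}}.
\end{equation}
By Lemma~\ref{L:Puppe}, applied to $q$, the class $x$ is in the image of
$F_0 (\Cone (q))$.

Suppose that $F_1 (W) = 0$. By Lemma~\ref{L:Puppe}, applied to $e$, the map
$F_0 (I) \to F_0 (\Cone (q))$ is surjective. The composition of $e$ with the
projection $\Cone (q) \to E$ is the inclusion of $I$, so $x$ is in the image
of $F_0 (I)$. Lemma~\ref{L:Basic}(\ref{L:Basic:2}) and continuity of K-theory
give
\[
F_0 (I) = \varinjlim F_0 (A_1 \oplus A_2 \oplus \cdots \oplus A_n).
\]
Hence $x$ comes from $F_0 (A_1 \oplus A_2 \oplus \cdots \oplus A_n)$ for
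some~$n$. Then $(\ev_{n + 1})_* (x) = 0$, contradicting~(\ref{Eq:x}). So
$F_1 (W) \neq 0$. The rest of~(\ref{T:Main:2}) follows from
Proposition~\ref{P:KKInv}.
\end{proof}

\begin{cor}\label{C:Milnor}
With $W_n$ and $W$ as in Theorem~\ref{T:Main}, there is no exact sequence
\[
0 \longrightarrow {\varprojlim}^1 KK^1 (W_n, W)
  \longrightarrow KK (W, W)
  \longrightarrow \varprojlim KK (W_n, W) \longrightarrow 0.
\]
\end{cor}

\begin{proof}
The outer groups are zero. The middle group is not, because $W$ is not
KK-contractible.
\end{proof}

A construction of Kumjian makes the example simple.

\begin{cor}\label{C:Simple}
There are separable unital purely infinite simple exact C*-algebras
$B_1 \subset B_2 \subset \cdots \subset B$, with the same identity and with
$B = {\overline{\bigcup_n B_n}}$, such that every $B_n$ is KK-equivalent to
$\C$, while $B$ is not KK-equivalent to any separable nuclear C*-algebra.
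\end{cor}

\begin{proof}
Let $C$ be a separable unital C*-algebra with a faithful unital
representation of infinite multiplicity on a separable Hilbert space~$H$. Let
$T (C)$ be the Toeplitz--Pimsner algebra of the Hilbert $C$-module
$H \otimes C$, with the left action on the first factor. Then $T (C)$ is
purely infinite and simple~\cite{Ku}, the unital inclusion $C \to T (C)$ is a
KK-equivalence (Theorem~4.4 of~\cite{Pm}), and $T (C)$ is exact if $C$ is
(Theorem~4.6.25 of~\cite{BO}).

Choose such a representation of the unitization $W^+$, and restrict it to
each $W_n^+$. Set $B = T (W^+)$ and $B_n = T (W_n^+)$. The universal property
of the Toeplitz--Pimsner algebra gives compatible unital homomorphisms
$B_n \to B_{n + 1} \to B$, which are injective by simplicity. The union of
the ranges is dense, since $\bigcup_n W_n^+$ is dense in $W^+$ and
$\bigcup_n H \otimes W_n^+$ is dense in $H \otimes W^+$. The algebra $B_n$ is
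KK-equivalent to $W_n^+$, hence to~$\C$. By Proposition~\ref{P:KKInv}, we have
$F_1 (B) \cong F_1 (W^+) \cong F_1 (W) \neq 0$, and the last assertion
follows.
\end{proof}

\section{Permanence under completely positive approximation}\label{Sec:Pos}

We now show that the UCT is preserved when the approximations are given by
completely positive maps. Kasparov products are written as compositions. We
repeatedly use the fact that $KK^* (C, Y) = 0$ if $C$ satisfies the UCT and
$K_* (Y) = 0$.

The hypothesis of the first lemma says that $1_Y$ is in the closure of zero
in the topology studied in~\cite{D3}, where the nuclear case is treated. For
the analog in E-theory, see~\cite{CS}. The reparametrization in the proof is
of the kind used in~\cite{D1}.

\begin{lem}\label{L:Stair}
Let $Y$ be a separable C*-algebra. Suppose that there is
$w \in KK (Y, c_0 (Y))$ such that $\ev_n \circ w = 1_Y$ for all $n \in \N$.
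Then $Y$ is KK-contractible.
\end{lem}

\begin{proof}
We use Cuntz's description of KK-theory~\cite{Cu}. There is a separable
C*-algebra $q Y$, which is KK-equivalent to $Y$, such that for separable $C$
the group $KK (Y, C)$ is naturally the set of homotopy classes of
homomorphisms $q Y \to C \otimes K$. Use the KK-equivalence to regard $w$ as
an element of $KK (Y, c_0 (q Y))$, and represent it by a homomorphism
$q Y \to c_0 (q Y \otimes K)$. The coordinates of this homomorphism are
mutually homotopic KK-equivalences. Set $Q = q Y \otimes K$, tensor the
coordinates with $\id_K$, and identify $K \otimes K$ with~$K$. We obtain a
pointwise continuous path of homomorphisms $f_s \colon Q \to Q$, for
$s \in [1, \infty)$, all of them KK-equivalences, such that $f_n \to 0$
pointwise as $n \to \infty$ through the integers.

Let $x_1, x_2, \ldots$ be dense in $Q$. For $n \in \N$, the set
\[
S_n = \{ f_s (x_i) \colon {\mbox{$n \leq s \leq n + 1$ and $i \leq n$}} \}
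\]
is compact. So there are integers $m (1) < m (2) < \cdots$ such that
$\| f_{m (n)} (y) \| < 1 / n$ for all $y \in S_n$. Consider the homomorphisms
$f_t \circ f_s$ as $(s, t)$ runs along the polygonal path with vertices
\[
(1, m (1)), \ (2, m (1)), \ (2, m (2)), \ (3, m (2)), \ (3, m (3)), \ \ldots.
\]
Let $i \leq n$. On the segment from $(n, m (n))$ to $(n + 1, m (n))$, we have
$\| f_t (f_s (x_i)) \| < 1 / n$. On the next segment, we have
$\| f_t (f_s (x_i)) \| \leq \| f_{n + 1} (x_i) \|$. So $f_t \circ f_s \to 0$
pointwise along the path. The KK-equivalence $f_{m (1)} \circ f_1$ is
therefore homotopic to zero.
\end{proof}

\begin{lem}\label{L:Crit}
Let $B$ be a separable C*-algebra. Suppose that for every separable
C*-algebra $Y$ with $K_* (Y) = 0$, and every $y \in KK (B, Y)$, there is
$w \in KK (B, c_0 (Y))$ such that $\ev_n \circ w = y$ for all $n \in \N$.
Then $B$ satisfies the UCT.
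\end{lem}

\begin{proof}
Choose a separable commutative C*-algebra $C$ and $x \in KK (C, B)$ which
induces an isomorphism on K-theory (Section~23.10 of~\cite{Bl}). In the
triangulated category KK (see~\cite{MN}), complete $x$ to an exact triangle,
and let $y \in KK (B, Y)$ be the next morphism. Then $K_* (Y) = 0$. For
$Y' = Y$ and $Y' = c_0 (Y)$ we have $KK^* (C, Y') = 0$, so composition with
$y$ is a bijection $KK (Y, Y') \to KK (B, Y')$.

Take $w$ as in the hypothesis, and write $w = v \circ y$ with
$v \in KK (Y, c_0 (Y))$. Then $\ev_n \circ v \circ y = y$, so
$\ev_n \circ v = 1_Y$ for all~$n$. By Lemma~\ref{L:Stair}, the algebra $Y$ is
KK-contractible. Thus $x$ is a KK-equivalence.
\end{proof}

A sequence of maps $\varphi_n$ on a C*-algebra is {\emph{asymptotically
multiplicative}} if
$\| \varphi_n (a b) - \varphi_n (a) \varphi_n (b) \| \to 0$ for all $a$
and~$b$.

\begin{thm}\label{T:Pos}
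Let $B$ be a separable C*-algebra. Each of the following conditions implies
that $B$ satisfies the UCT.
\begin{enumerate}
\item\label{T:Pos:1}
There are separable C*-algebras $C_n$ satisfying the UCT, asymptotically
multiplicative cpc maps $\varphi_n \colon B \to C_n$, and homomorphisms
$\psi_n \colon C_n \to B$, such that $\psi_n \circ \varphi_n \to \id_B$
pointwise.
\item\label{T:Pos:2}
There are a separable C*-algebra $C$ satisfying the UCT, a homomorphism
$\varphi \colon B \to C$, and asymptotically multiplicative cpc maps
$\psi_n \colon C \to B$, such that $\psi_n \circ \varphi \to \id_B$ pointwise.
\end{enumerate}
\end{thm}

\begin{proof}
We verify the hypothesis of Lemma~\ref{L:Crit}. Let $K_* (Y) = 0$ and let
$y \in KK (B, Y)$. Below, $Y'$ stands for either $Y$ or $c_0 (Y)$.

Assume~(\ref{T:Pos:1}). Then
\[
R = \Big\{ (b, (c_n)_n) \in B \oplus \prod_n C_n \colon
       \| c_n - \varphi_n (b) \| \to 0 \Big\}
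\]
is a separable C*-algebra. Let $p \colon R \to B$ and
$\pr_n \colon R \to C_n$ be the coordinate maps. The map $p$ has the cpc
section $b \mapsto (b, (\varphi_n (b))_n)$ and has kernel $\bigoplus_n C_n$.
By countable additivity (Theorem~19.7.1 of~\cite{Bl}), we have
$KK^* (\bigoplus_n C_n, \, Y') = 0$. The six term sequence for a semisplit
extension (Theorem~19.5.7 of~\cite{Bl}) shows that
$p^* \colon KK (B, Y') \to KK (R, Y')$ is bijective.

Define homomorphisms $\alpha, \beta \colon R \to C (\N^+, B)$ by taking
$\ev_{\infty} \circ \alpha = \ev_{\infty} \circ \beta = p$ and, for
$n \in \N$,
\[
\ev_n \circ \alpha = p
\qquad {\mbox{and}} \qquad
\ev_n \circ \beta = \psi_n \circ \pr_n.
\]
The class $(1_{C (\N^+)} \otimes y) \circ ([\alpha] - [\beta])$ vanishes
at~$\infty$. By split exactness, it comes from some
$v \in KK (R, c_0 (Y))$. Since $y \circ \psi_n \in KK (C_n, Y) = 0$, we have
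$\ev_n \circ v = y \circ p$ for all $n \in \N$. So $w = (p^*)^{-1} (v)$ is as
required.

Now assume~(\ref{T:Pos:2}), and set
\[
R = \Big\{ (c, (b_n)_n) \in C \oplus \prod_n B \colon
       \| b_n - \psi_n (c) \| \to 0 \Big\},
\]
with coordinate maps $\pr_n \colon R \to B$. The extension
$0 \to c_0 (B) \to R \to C \to 0$ is semisplit and $KK^* (C, Y') = 0$. So
restriction is a bijection $KK (R, Y') \to KK (c_0 (B), Y')$. Choose
$v \in KK (R, c_0 (Y))$ which restricts to $1_{C_0 (\N)} \otimes y$. The
classes $\ev_n \circ v$ and $y \circ \pr_n$ have the same restriction to
$c_0 (B)$, so they are equal. The formula
$\gamma (b) = (\varphi (b), (b, b, \ldots))$ defines a homomorphism
$\gamma \colon B \to R$ with $\pr_n \circ \gamma = \id_B$. Take
$w = v \circ \gamma$.
\end{proof}

Recall that a separable C*-algebra has the {\emph{lifting property}} if every
cpc map from it to a quotient C*-algebra has a cpc lift. Separable nuclear
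C*-algebras have this property, by the Choi--Effros theorem. So the next
result contains Theorem~1.1 of~\cite{D2}.

\begin{cor}\label{C:LP}
Let $B$ be a separable C*-algebra with the lifting property. Suppose that for
every finite set $S \subset B$ and every $\varepsilon > 0$ there is a
subalgebra $C \subset B$ which satisfies the UCT and has distance less than
$\varepsilon$ from each element of~$S$. Then $B$ satisfies the UCT.
\end{cor}

\begin{proof}
Let $b_1, b_2, \ldots$ be dense in the unit ball of $B$. Let $P$ be the
universal C*-algebra generated by contractions $x_1, x_2, \ldots$. Let
$\theta \colon P \to B$ be the surjection with $\theta (x_i) = b_i$, and let
$s$ be a cpc section for it. Choose subalgebras $C_n \subset B$ satisfying
the UCT, and contractions $c_{i, n} \in C_n$ with
$\| c_{i, n} - b_i \| < 1 / n$ for $i \leq n$. Define
$\theta_n \colon P \to C_n$ by $\theta_n (x_i) = c_{i, n}$ for $i \leq n$ and
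$\theta_n (x_i) = 0$ for $i > n$. Then $\theta_n \to \theta$ pointwise. So
the cpc maps $\varphi_n = \theta_n \circ s$ converge pointwise to $\id_B$,
and in particular are asymptotically multiplicative. Apply
Theorem~\ref{T:Pos}(\ref{T:Pos:1}), taking $\psi_n$ to be the inclusion.
\end{proof}

We finish with group actions.

\begin{dfn}\label{D:Rokh}
Let $H$ be a second countable compact group, let $X$ be a compact metrizable
$H$-space, and let $\alpha$ be an action of $H$ on a separable unital
C*-algebra~$B$. We say that $\alpha$ has the {\emph{$X$-Rokhlin property}} if
there are asymptotically multiplicative unital completely positive maps
$\mu_n \colon C (X) \to B$ such that, for all $f \in C (X)$ and $b \in B$,
\[
\| \mu_n (f) b - b \mu_n (f) \| \to 0
\qquad {\mbox{and}} \qquad
\sup_{h \in H} \| \alpha_h (\mu_n (f)) - \mu_n (h \cdot f) \| \to 0.
\]
\end{dfn}

For $X = H$ this is the Rokhlin property of~\cite{HW}. An action of a finite
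group $H$ which has finite Rokhlin dimension with commuting towers has the
$X$-Rokhlin property with $X$ a finite join of copies of $H$; see \cite{HP}
and~\cite{GHS}. The next result applies in both cases.

\begin{cor}\label{C:Rokh}
In the situation of Definition~\ref{D:Rokh}, suppose that $X$ is a locally
trivial principal $H$-bundle over a finite simplicial complex, and that
$\alpha$ has the $X$-Rokhlin property. If $B$ satisfies the UCT, then so do
$B^H$ and $B \rtimes_{\alpha} H$.
\end{cor}

\begin{proof}
The formula $\Theta (f \otimes b) = [(\mu_n (f) b)_n]$ defines a unital
homomorphism
\[
\Theta \colon C (X, B) \to l^{\infty} (\N, B) / c_0 (B).
\]
We claim that it has a unital completely positive lift. Given a finite
partition of unity $(g_i)$ on $X$, and points $x_i$ in the supports of the
functions $g_i$, the map
\[
a \mapsto
 \Big( \sum_i \mu_n (g_i)^{1/2} \, a (x_i) \, \mu_n (g_i)^{1/2} \Big)_n
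\]
is a unital completely positive lift of
$a \mapsto \Theta \big( \sum_i g_i \otimes a (x_i) \big)$. As the diameters
of the supports tend to zero, the latter maps converge pointwise to $\Theta$.
On a separable C*-algebra, pointwise limits of liftable unital completely
positive maps are liftable (Theorem~6 of~\cite{Ar}). The claim follows. Write
the lift as $(\theta_n)_n$.

Let $V$ be either the trivial representation $\C$ or the regular
representation $L^2 (H)$. Give $M = B \otimes K (V)$ and $C (X, M)$ the
diagonal actions. Then $M^H$ is $B^H$ in the first case, and is isomorphic to
$B \rtimes_{\alpha} H$ in the second. The cpc maps
$\eta_n = \theta_n \otimes \id \colon C (X, M) \to M$ are asymptotically
multiplicative, and converge pointwise to the identity on the constant
functions. Moreover, for $a \in C (X, M)$,
\[
\sup_{h \in H} \| h \cdot \eta_n (a) - \eta_n (h \cdot a) \| \to 0.
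\]
Indeed, it suffices to check this on elementary tensors, where it follows
from Definition~\ref{D:Rokh} and compactness of orbits.

Set $C = C (X, M)^H$, and let $\varphi \colon M^H \to C$ be the embedding as
constant functions. Define $\psi_n \colon C \to M^H$ by
$\psi_n (a) = \int_H h \cdot \eta_n (a) \, d h$. Then
$\| \psi_n (a) - \eta_n (a) \| \to 0$ for $a \in C$. So the maps $\psi_n$ are
cpc and asymptotically multiplicative, and $\psi_n \circ \varphi \to \id$
pointwise.

By Theorem~\ref{T:Pos}(\ref{T:Pos:2}), it remains to show that $C$ satisfies
the UCT. It is the section algebra of a locally trivial bundle over $X / H$
with fiber~$M$. Let $C^{(j)}$ be its restriction to the $j$-skeleton, with
$C^{(-1)} = 0$. The bundle is trivial over each closed simplex, so the kernel
of $C^{(j)} \to C^{(j - 1)}$ is a finite direct sum of copies of
$C_0 ({\mathbb{R}}^j, M)$. This surjection has a cpc section: in a
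trivialization over each $j$-simplex, interpolate linearly between the
boundary values and the value zero at the barycenter. A semisplit extension
of algebras satisfying the UCT again satisfies the UCT, so induction on $j$
completes the proof.
\end{proof}

By Corollary~\ref{C:LP}, the algebra $W$ of Theorem~\ref{T:Main} does not
have the lifting property. We do not know what happens under the local
version of this hypothesis.

\begin{qst}\label{Q:LLP}
Does Corollary~\ref{C:LP} remain true if $B$ is only assumed to have the
local lifting property?
\end{qst}

\end{document}
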